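\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\diag}{\operatorname{diag}}

\title{The leading term of the Ruelle L-function and an exact analog of the
Iwasawa conjecture for a hyperbolic threefold with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an arbitrary unitary local system on an oriented hyperbolic threefold of
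finite volume with any number of cusps, we express the leading term of the
Ruelle L-function at the origin by the Reidemeister torsion and the scattering
determinant. No cuspidality is assumed. We also show that the Ruelle
L-functions of the twists along an infinite cyclic covering determine the
Jordan form of the Alexander module at $t=1$. This turns Sugiyama's analog of
the Iwasawa main conjecture into an equality which needs no semisimplicity.
\end{abstract}

\section{Introduction}

The Iwasawa main conjecture, a theorem of Mazur and Wiles (\cite{MW}), says that
a $p$-adic L-function generates the characteristic ideal of a module built from
the class groups of a cyclotomic tower. Under the analogy between number fields
and threefolds the tower becomes an infinite cyclic covering, and the
characteristic ideal becomes the Alexander invariant. Sugiyama (\cite{S1})
proposed the Ruelle L-function as the analytic side. For a unitary character of
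a hyperbolic threefold with one cusp he studied its order at the origin and
compared it with the order of the Alexander invariant. The comparison is an
inequality, and an equality under a hypothesis of semisimplicity.

In this paper we determine the whole leading term for every unitary local
system, and we find the exact form of the comparison.\\

Let $X=\Gamma\backslash{\mathbb H}^3$ be a noncompact oriented hyperbolic
threefold of finite volume and $\rho$ a finite dimensional unitary
representation of $\Gamma$. We put $h^q=\dim H^q(X,\rho)$. {\it The Ruelle
L-function} is
\[
 R_\rho(z)=\prod_c\det[1-\rho(c)e^{-zl(c)}],\qquad {\rm Re}\,z>2,
\]
the product being over the oriented primitive closed geodesics. Cutting the
cusps along horospherical tori, we write
\[
 X=X_0\cup (T\times[1,\infty)),\qquad T=\partial X_0=\amalg_jT_j,
\]
with the metric $y^{-2}(g_T+dy^2)$ on the second piece. Let $W=H^0(T,\rho)$,
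with the $L^2$-norm of $T$, and $\kappa=\dim W$. One calls $\rho$ {\it cuspidal}
if $\kappa=0$. The Eisenstein series attached to $w\in W$ has the constant term
$y^{1+s}w+y^{1-s}C_\rho(s)w$, and $\phi_\rho(s)=\det C_\rho(s)$ is {\it the
scattering determinant}. It is $1$ if $\kappa=0$.

We give $H^0(X,\rho)$ the $L^2$-norm of $X$. For $q=1,2$ let $H^q_!$ be the
kernel of $H^q(X,\rho)\to H^q(T,\rho)$. The norm of a class in $H^q_!$ is the
least $L^2$-norm of a closed form representing it. The quotient $H^q/H^q_!$ is
normed by the harmonic forms on $T$. This gives a metric $|\cdot|$ on
$\otimes_q(\det H^q(X,\rho))^{(-1)^q}$. The cochain complex of a triangulation
of $X_0$ induces another one, the Reidemeister metric $\|\cdot\|_R$. {\it The
Reidemeister torsion} is their ratio
\[
 \tau(X,\rho)=|\cdot|\,/\,\|\cdot\|_R .
\]
In the acyclic case it is
$\prod_q{\det}'(\delta_q^*\delta_q)^{(-1)^q/2}$, where $\delta_q$ is the
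coboundary and ${\det}'$ is the product of the nonzero eigenvalues.

\begin{thm}\label{A}
For every unitary $\rho$ the function $R_\rho$ is meromorphic on $\C$, and as
$z\to0$
\[
 \frac{R_\rho(z)}{\phi_\rho(1-z)}
 =\left(-\frac{4\vol(X)}{\area(T)}\right)^{h^0}\tau(X,\rho)^2\,
 z^{4h^0-2h^1+\kappa}\,(1+O(z)).
\]
\end{thm}

For a knot the formula becomes completely explicit.

\begin{cor}\label{knot}
Let $X$ be the complement of a hyperbolic knot in $S^3$, and let $\ell$ be the
length of its longitude on $T$. For the trivial representation we have
\[
 R(z)=4\vol(X)\,\frac{\area(T)}{\ell^2}\,z^2+O(z^3).
\]
\end{cor}

Now we turn to the Iwasawa conjecture. Let $\epsilon:\Gamma\to\Z$ be surjective
and $X_\infty$ the associated covering. As in \cite{S1}, suppose that
$H_\cdot(X_\infty,\rho)$ is finite dimensional. If $g$ generates the covering
group, {\it the Alexander invariant} is
\[
 A^*_\rho(t)=\prod_q\det[t-g\,|\,H^q(X_\infty,\rho)]^{(-1)^q}.
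\]
By a {\it Jordan block} we mean a Jordan block of $g$ on $H^1(X_\infty,\rho)$
with eigenvalue $1$. We put $\rho_\theta=\rho\otimes e^{i\theta\epsilon}$. The
sign $\asymp$ means that the ratio stays between two positive constants as
$\theta\to+0$.

\begin{thm}\label{B}
There are finitely many pairs $(k_j,e_j)$, with $k_j\ge1$ an integer and
$e_j\in\{0,\frac12,1\}$, which have the following properties.
\begin{enumerate}
\item For small $\theta>0$ the poles of $R_{\rho_\theta}(z)$ in
$|z|\le\theta^{1/2}$, with multiplicity, are $\pm i\mu_j(\theta)$, where
\[
 \mu_j(\theta)\asymp\theta^{k_j}\left(\log\frac1\theta\right)^{-e_j}.
\]
\item There are $h^1-h^0$ Jordan blocks. For every $n\ge1$ the number of those
of size greater than $n$ is
\[
 \#\{j\,|\,k_j>n\}+\sum_{k_j=n}e_j.
\]
\end{enumerate}
If $\rho$ is cuspidal, all $e_j$ vanish.
\end{thm}

Thus the L-functions determine the structure of the Alexander module at $t=1$,
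and not only its order. Twisting $\rho$, one may replace $1$ by any point of the
unit circle. The two theorems give the following exact analog of the main
conjecture.

\begin{cor}\label{IMC}
We have
\[
 \ord_{z=0}\frac{R_\rho(z)}{\phi_\rho(1-z)}
 =\kappa+2\ord_{t=1}A^*_\rho(t)+2\sum_j(k_j+e_j-1).
\]
The last sum vanishes if and only if every Jordan block has size one.
\end{cor}

Let us compare these statements with earlier work. Fried (\cite{Fried}) treated
closed manifolds. Park (\cite{Park}, see also \cite{GP}) continued $R_\rho$
meromorphically for every unitary $\rho$. He expressed its order by $L^2$-Betti
numbers and scattering data, and its leading coefficient by a regularized
analytic torsion. So the new part of {\bf Theorem \ref{A}} is the value of the
coefficient. For cuspidal $\rho$ this value is due to Sugiyama (\cite{S2},
\cite{S3}), and it also follows from \cite{Park} and the Cheeger-M\"uller
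theorem of Albin, Rochon and Sher (\cite{ARS1}). We will use that case.

If $\kappa>0$, the continuous spectrum on $1$-forms reaches $0$, and the Witt
condition of \cite{ARS2} fails. The theorems of Pfaff (\cite{Pfaff}) and of
M\"uller and Rochon (\cite{MR}) concern nonunitary coefficients with a spectral
gap. For trivial coefficients Calegari and Venkatesh (\cite{CV}) proved a
Cheeger-M\"uller formula for the ratio of two manifolds with isometric cusps.
Our metric on cohomology follows their use of Eisenstein classes. To our
knowledge the coefficient itself has not been determined when $\kappa>0$.

On a closed manifold, the relation between small eigenvalues and the torsion of
a deformed cohomology is due to Farber (\cite{Farber}), and the cuspidal case of
{\bf Theorem \ref{B}} is essentially his argument. If $\kappa>0$ the deformation
is singular, and the logarithms appear. We do not treat nonunitary $\rho$, nor
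eigenvalues of $g$ off the unit circle.\\

For a character which is trivial on the only cusp, {\bf Theorem \ref{A}} gives
the order $4h^0-2h^1+1+\ord_{s=1}\phi_\rho$, whereas Theorem 1.1 of \cite{S1}
states $4h^0-2h^1+2$. The latter has to be corrected: for the trivial character
the order is $4-2h^1$. The difference arises at two places in \cite{S1}. A
factor ${\rm sgn}({\rm Im}\,\alpha)$ is missing in Lemma 7.1(1), so that the
real poles of the scattering matrix drop out. Also the limit $w\to0$ after Lemma
7.2 should give $\psi(z+1)$ in place of $\psi(z)$. Neither point affects the
cuspidal case.\\

Our method is to deform $\rho$ to the cuspidal systems $\rho_\theta$. Such
singular deformations were studied for surfaces by Selberg and in \cite{BFM}. We
remove the constant terms from the de Rham complex, as in the pseudo-Laplacian
of Lax-Phillips and Colin de Verdi\`ere (\cite{CdV}), and what remains is
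analytic in $\theta$. The constant terms are put back by a finite rank version
of the gluing formula of \cite{BFK}. The local constants of such a formula are
never needed, because the Euler product is continuous in $\theta$.

\section{A deformation to the cuspidal case}

For a nonnegative operator $A$ with eigenvalues $\lambda_n$ such that
$\sum(1+\lambda_n)^{-2}<\infty$ we set
\[
 \Det(A+\lambda)=\prod_n\frac{\lambda_n+\lambda}{\lambda_n+1}
 \exp\frac{1-\lambda}{\lambda_n+1}.
\]
Its logarithm has the second derivative $-\sum(\lambda_n+\lambda)^{-2}$. We
write $f_1\doteq f_2$ if $f_1/f_2=e^{c+c'\lambda}$ with real constants $c,c'$.

\begin{fact}\label{cusp}
Let $\rho$ be cuspidal. The Hodge Laplacian $\Delta_q^X$ has discrete spectrum,
with $O(\lambda^{3/2})$ eigenvalues below $\lambda$. Put
$D_q(\lambda)=\Det(\Delta^X_q+\lambda)$.
\begin{enumerate}
\item There is a real polynomial $p$ of degree at most three such that
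\[
 R_\rho(z)=e^{p(z)}\,\frac{D_0(z^2+2z)\,D_0(z^2-2z)\,D_0(z^2)}{D_1(z^2)}.
\]
\item $\lim_{z\to0}z^{2h^1}R_\rho(z)=\tau(X,\rho)^2$.
\end{enumerate}
\end{fact}

The first statement is the integrated form of the trace formula in \S2.4 of
\cite{S2}. The second is Theorem 1.2 of \cite{S2}; see also \cite{Park} and
Theorem 1.3 of \cite{ARS1}. (In \cite{S2} both $R$ and $\tau$ are the
reciprocals of ours.)

We will also use the following consequence of Poincar\'e-Lefschetz duality.

\begin{fact}\label{half}
If a local system $V$ has a flat nondegenerate Hermitian form, the image of
$H^1(X,V)\to H^1(T,V)$ is its own annihilator for the cup product.
\end{fact}

For $V=\rho$ the image therefore has dimension $\kappa$. For $V=\C$ we see that
$H^1(X,\C)\to H^1(T_j,\C)$ is never zero, since otherwise $H^1(T_j,\C)$ would
annihilate the image and so lie in it. Hence there is an $\epsilon:\Gamma\to\Z$
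which is nonzero on every $T_j$. We choose one for the proof of
{\bf Theorem \ref{A}}.

For {\bf Theorem \ref{B}} we use the given $\epsilon$. By finite dimensionality
$\rho_\theta$ is acyclic for small $\theta>0$, hence cuspidal by
{\bf Fact \ref{half}}. So in both situations $\epsilon$ is nonzero on every
$T_j$ with $H^0(T_j,\rho)\ne0$, and $\rho_\theta$ is cuspidal for small
$\theta>0$.

We realize $\rho_\theta$ on the bundle of $\rho$ by the differential
\[
 d_\theta=d+i\theta\,\omega\wedge ,
\]
where $\omega$ is a real closed form in the class $\pm\epsilon$. We may assume
that $\omega=a_jdx_1$ on the $j$-th cusp, where $a_j\ge0$ and $dx_1,dx_2$ is an
oriented parallel orthonormal frame of $T_j$. The $a_j$ define a positive
operator $a$ on $W$, and we put $b=\theta a$. From now on $\theta\ge0$ is small.
The symbols $h^q$, $W$ and $\kappa$ always refer to $\theta=0$.

\section{A truncated complex and the Hodge theory}

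A form on the cusps has a Fourier expansion along $T$. On the term of frequency
$\xi$ the differential is
$dy\wedge\partial_y+i(\xi+\theta a_jdx_1)\wedge$. The term with $\xi=0$ has
coefficients in $W$ and is called {\it the constant term}. The other frequencies
are bounded away from $0$.

Let $\cB$ be the space of $L^2$-forms which are supported in $y\ge1$ and are
equal to their constant term. Let $\cK$ be its orthogonal complement in the
$L^2$-forms on $X$, and $\pi$ the projection onto $\cK$. We make $\cK$ and $\cB$
into Hilbert complexes by taking $d_\theta$ with no boundary condition on the
constant term at $y=1$. In other words, the two domains are the projections of
the maximal domain on $X$.

Let $\gamma\alpha$ be the tangential part of the constant term of $\alpha$ at
$y=1$. On either domain $\gamma$ is bounded for the graph norm, surjective, and
has a kernel dense in $L^2$. Its values lie in $W$, $W\oplus W$ and $W$ in
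degrees $0$, $1$ and $2$. In degree one we write
$\gamma\alpha=u(\alpha)dx_1+v(\alpha)dx_2$. Then
\begin{equation}\label{gam}
 u(d_\theta f)=ib\gamma f,\qquad v(d_\theta f)=0,\qquad
 \gamma(d_\theta\alpha)=ib\,v(\alpha).
\end{equation}
The domain of $d_\theta$ on $X$ consists of the pairs in $\cK\oplus\cB$ with the
same $\gamma$. By Green's formula the adjoint of $d_\theta$ on $\cK$ is
$\pm*d_\theta*$, with the condition $\gamma(*\alpha)=0$. We put
$Q_\theta=d_\theta+d_\theta^*$ on $\cK$, and let $\Delta_q$ be $Q_\theta^2$ on
$\cK^q$.

\begin{lm}\label{trunc}
\begin{enumerate}
\item For $\theta\ge0$, restriction to $X_0$ gives
$H^\cdot(\cK,d_\theta)\simeq H^\cdot(X,\rho_\theta)$. For $\theta>0$ the complex
$\cB$ is acyclic, and the same groups are the $L^2$-cohomology of $X$.
\item The domain of $Q_\theta$ does not depend on $\theta$. The resolvent
$(Q_\theta-i)^{-1}$ is analytic at $\theta=0$, both as a map into this domain
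and in the Schatten class of exponent four.
\end{enumerate}
\end{lm}
{\bf Proof.} The restriction maps onto the maximal $L^2$-complex of $X_0$, which
computes $H^\cdot(X,\rho_\theta)$. Its kernel consists of forms supported in the
cusps without constant term. On the frequency $\xi$ put
$\eta=\xi+\theta a_jdx_1$. Then $\iota_\eta/(i|\eta|^2)$ is a bounded
contracting homotopy which preserves supports. For $\theta>0$ it also works for
$\xi=0$. This proves (1).

Extend $y$ by $1$ on $X_0$. Formally $Q_\theta=Q_0+\theta c$, where $c$ is a
selfadjoint endomorphism with $|c|\le Cy$. Suppose $\alpha$ is supported in
$y\ge2$ and has no constant term. The Weitzenb\"ock formula gives
$\|\nabla\alpha\|\le C(\|Q_0\alpha\|+\|\alpha\|)$, and the Fourier expansion
gives $\|y\alpha\|\le C(\|\nabla\alpha\|+\|\alpha\|)$. Using a cutoff we obtain
\[
 \|y\alpha\|\le C(\|Q_0\alpha\|+\|\alpha\|)
\]
on the whole domain of $Q_0$. By the Kato-Rellich theorem $Q_0+\theta c$ is
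selfadjoint on this domain. It is a restriction of $Q_\theta$, so the two are
equal.

For $\theta>0$ the operators $d_\theta+d_\theta^*$ of $X$ and of $\cK\oplus\cB$
agree on the forms whose whole constant term vanishes at $y=1$. These have
finite codimension in both domains, so the resolvents differ by an operator of
finite rank. By {\bf Fact \ref{cusp}}, $(Q_\theta-i)^{-1}$ is in the Schatten
class. Now (2) follows from
\[
 (Q_\theta-i)^{-1}=(Q_0-i)^{-1}[1+\theta c(Q_0-i)^{-1}]^{-1}.
\]
\hfill$\Box$\\

In particular $P_q(\lambda)=\Det(\Delta_q+\lambda)$ is continuous in
$(\lambda,\theta)$. The Hodge star identifies $\Delta_3$ with the Laplacian on
$\cK^0$ under the condition $\gamma f=0$, and this is invertible.

Fix a positive number below the positive spectrum of $Q_0^2$. Let
$\cS=\cS_\theta$ be the spectral subspace of $Q_\theta^2$ below this number. It
is a subcomplex with $\dim\cS^q=h^q$, and it has orthonormal frames which are
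analytic in $\theta$. Its differential vanishes at $\theta=0$. On its orthogonal
complement $Q_\theta^2$ is bounded below uniformly in $\theta$.

Triangulate a slightly smaller core inside $X_0$, where the forms in $\cS$ are
smooth. Integration over the simplices gives a chain map
\begin{equation}\label{int}
 \cS_\theta\longrightarrow C^\cdot(X_0,\rho_\theta).
\end{equation}
It is analytic in $\theta$ by elliptic regularity, and it is a quasi-isomorphism
by {\bf Lemma \ref{trunc}}.

Let $\tau_\cK(\theta)$ be the Reidemeister torsion of $\rho_\theta$ taken with
the metric of the harmonic forms of $\cK$. Let $P_q^\natural$ be the first
nonzero Taylor coefficient of $P_q$ at $\lambda=0$, and
\[
 P^\natural(\theta)=(P_0^\natural)^2P_3^\natural/P_1^\natural .
\]

\begin{lm}\label{cont}
The quotient $\tau_\cK(\theta)^2/P^\natural(\theta)$ is continuous at
$\theta=0$.
\end{lm}
{\bf Proof.} Put $t(\theta)=\prod_q{\det}'(d_\theta^*d_\theta|\cS^q)^{(-1)^q/2}$.
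Separating the eigenvalues on $\cS$ from the others, we see that
$P^\natural/t^2$ is positive and continuous. On the other hand $\tau_\cK/t$ is
the ratio of the metrics which the two sides of (\ref{int}) induce on the
determinant of cohomology. Up to inversion it is the torsion of the mapping cone
of (\ref{int}). The cones form a continuous family of acyclic complexes, so this
torsion is positive and continuous.
\hfill$\Box$\\

Finally let $r_q=r_q(\theta)$ be the square of the ratio of two metrics on
$\det H^q(X,\rho_\theta)$: that of \S1 divided by that of $\cK$. By definition
\begin{equation}\label{ratio}
 \tau(X,\rho_\theta)^2=\tau_\cK(\theta)^2\,r_0r_2/r_1 .
\end{equation}

\section{Boundary terms}

Consider the quadratic form $\|d_\theta\alpha\|^2$ in degree $0$ or $1$, on
$\cK$, on $\cB$ or on $X$. Let $A=d_\theta^*d_\theta$ be its operator, and $A^D$
the operator of its restriction to ${\rm Ker}\,\gamma$. For $\lambda>0$ define a
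positive matrix $N(\lambda)$ by
\[
 \langle N(\lambda)w,w\rangle
 =\min\{\|d_\theta\alpha\|^2+\lambda\|\alpha\|^2\;|\;\gamma\alpha=w\},
\]
and let $\Pi w$ be the minimizer. The range of $\Pi$ is the orthogonal
complement of ${\rm Ker}\,\gamma$ for $\|d_\theta\cdot\|^2+\lambda\|\cdot\|^2$.
This yields Krein's formula
\[
 (A+\lambda)^{-1}-(A^D+\lambda)^{-1}=\Pi N^{-1}\Pi^* .
\]
Since $N'=\Pi^*\Pi$, we obtain
\begin{equation}\label{krein}
 {\rm Tr}[(A+\lambda)^{-1}-(A^D+\lambda)^{-1}]
 =\frac{d}{d\lambda}\log\det N(\lambda).
\end{equation}

For $\cK^q$ we denote $N(\lambda)^{-1}$ by $G_q(\lambda)$, and we put
$M(\lambda)=G_0(\lambda)^{-1}$. If $\{\varphi_n\}$ is an orthonormal basis of
eigenvectors of $A$, including a basis of its kernel, then
\begin{equation}\label{green}
 G_q(\lambda)=\sum_n\frac{(\gamma\varphi_n)(\gamma\varphi_n)^*}{\lambda_n+\lambda}.
\end{equation}
Thus $G_q$ is meromorphic on $\C$. The matrix $M$ is regular at $0$, since $A^D$
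is invertible on $\cK^0$. We write $M_0=M(0)$. Separating the exact eigenforms
of $\Delta_1$ and using (\ref{gam}), we find
\[
 G_0(\lambda)=\gamma(\Delta_0+\lambda)^{-1}\gamma^*,\qquad
 G_1(\lambda)=\gamma(\Delta_1+\lambda)^{-1}\gamma^*
 +\lambda^{-1}\diag(bG_0(\lambda)b,\,0).
\]
So for fixed $\lambda>0$ both matrices are continuous at $\theta=0$, by
{\bf Lemma \ref{trunc}}.

For a closed subspace $Z$ of the closed forms in $\cK$, let $\gamma_Z$ be the
restriction of $\gamma$ to $Z$. Let $Z^q$ be the space of all closed $q$-forms
in $\cK$.

\begin{lm}\label{dual}
For $\theta\ge0$ and $Z=Z^2$ we have $\gamma_Z\gamma_Z^*=M_0$.
\end{lm}
{\bf Proof.} Let $f$ minimize $\|d_\theta f\|^2$ under $\gamma f=w$. Then
$d_\theta f$ is orthogonal to $d_\theta({\rm Ker}\,\gamma)$, so
$*d_\theta f\in Z^2$. By Green's formula
$\langle\beta,*d_\theta f\rangle=\pm\langle\gamma\beta,w\rangle$ for all
$\beta\in Z^2$. Hence
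$\|\gamma_Z^*w\|^2=\|d_\theta f\|^2=\langle M_0w,w\rangle$.
\hfill$\Box$\\

In the rest of this section $\theta>0$. For $\cB^q$ we denote $N(\lambda)$ by
$B_q(\lambda)$, and we compute it. Let $K_s$ be the modified Bessel function and
\[
 m(s)=-bK_s'(b)/K_s(b).
\]
This is an operator on $W$ which is a scalar on each cusp. The energy
$\|d_\theta\cdot\|^2+\lambda\|\cdot\|^2$ splits into three parts.
\begin{enumerate}
\item For a function $f(y)$ it is
$\int_1^\infty\{(|f'|^2+|bf|^2)y^{-1}+\lambda|f|^2y^{-3}\}dy$. With
$\lambda=s^2-1$ the minimizers are $yK_s(by)w$.
\item For $v(y)dx_2$ it is
$\int_1^\infty\{(|v'|^2+|bv|^2)y+\lambda|v|^2y^{-1}\}dy$. With $\lambda=z^2$ the
minimizers are $K_z(by)w$.
\item For $u(y)dx_1+f(y)dy$ it is
$\int_1^\infty\{|u'-ibf|^2y+\lambda(|u|^2+|f|^2)y^{-1}\}dy$. Put
$\chi=y(u'-ibf)$. The Euler equations are $\lambda u=y\chi'$ and
$\lambda f=-iby\chi$. They give $\chi=K_z(by)w$, and the minimum is
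$-\langle\chi(1),u(1)\rangle$.
\end{enumerate}
Therefore
\begin{equation}\label{outer}
 B_0(s^2-1)=m(s)-1,\qquad B_1(z^2)=\diag(z^2/m(z),\,m(z)).
\end{equation}
The nonzero eigenvalues of $A^D$ on the three parts are given by the zeros of
$K_s(b)$, of $K_z(b)$ and of $K_z'(b)$ respectively. Indeed, with $y=e^x$, all
three reduce to the operator $-\partial_x^2+b^2e^{2x}$ on $x\ge0$, under the
Dirichlet condition for the first two and the Neumann condition for the third.
These three functions are entire of order $\frac12$ in $\lambda$ and have simple
zeros. By Hadamard's theorem they are the corresponding determinants up to
$\doteq$.

We write $m=m(0)$. From $K_0'=-K_1$ and $K_1'(x)=-K_0(x)-K_1(x)/x$ we get
\begin{equation}\label{m}
 m=bK_1(b)/K_0(b),\qquad m(\pm1)-1=b^2/m .
\end{equation}
Put
\[
 F(z)=\det[1+B_1(z^2)G_1(z^2)].
\]
Note that $M_0$ is invertible, because $H^0(X,\rho_\theta)=0$.

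\begin{lm}\label{F0}
The function $F$ is regular at $0$, and
\[
 F(0)=\det[1+b^2m^{-1}M_0^{-1}]\,\det[1+mb^{-2}M_0]\;r_1/r_2 .
\]
\end{lm}
{\bf Proof.} By (\ref{gam}) a closed $1$-form has $v=0$. We regard $\gamma$ on
such forms as taking values in the first copy of $W$. Since $\cB$ is acyclic,
(\ref{outer}) and (\ref{m}) show that the least square norm of a closed $q$-form
in $\cB$ with boundary value $w$ is $\langle C_qw,w\rangle$, where
\[
 C_1=m^{-1},\qquad C_2=mb^{-2}.
\]
For $Z\subset Z^q$ put $\delta(Z)=\det[1+C_q\gamma_Z\gamma_Z^*]$. This is the
determinant on $Z$ of the form
$\|\cdot\|^2+\langle C_q\gamma\cdot,\gamma\cdot\rangle$ relative to
$\|\cdot\|^2$. The two forms induce on $H^q=Z^q/d_\theta\cK^{q-1}$ the
$L^2$-metric of $X$ and the metric of $\cK$. Taking a Schur complement, we get
\[
 \delta(Z^q)=\delta(d_\theta\cK^{q-1})\,r_q .
\]

By (\ref{green}) we have
$G_1(\lambda)=\lambda^{-1}\diag(\gamma_{Z^1}\gamma_{Z^1}^*,0)+G'+O(\lambda)$,
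where $G'$ is the sum over the nonzero eigenvalues at $\lambda=0$. Let $G'_{22}$
be the lower right block of $G'$. As $z\to0$ the matrix $1+B_1G_1$ tends to a
block triangular matrix, and
\[
 F(0)=\delta(Z^1)\det[1+mG'_{22}].
\]
The forms $\lambda_n^{-1/2}d_\theta\varphi_n$ with $\lambda_n>0$ are an
orthonormal basis of the exact forms. So by (\ref{gam}) the operator
$\gamma_Z\gamma_Z^*$ is $bM_0^{-1}b$ for $Z=d_\theta\cK^0$, and it is
$bG'_{22}b$ for $Z=d_\theta\cK^1$. Hence
\[
 \delta(Z^1)=\det[1+b^2m^{-1}M_0^{-1}]\,r_1,\qquad
 \det[1+mG'_{22}]=\delta(d_\theta\cK^1)=\delta(Z^2)/r_2 .
\]
Finally $\delta(Z^2)=\det[1+mb^{-2}M_0]$ by {\bf Lemma \ref{dual}}.
\hfill$\Box$

\begin{prop}\label{glue}
Let $D_q$ be the determinants of {\bf Fact \ref{cusp}} for $\rho_\theta$. With
$\lambda=s^2-1$ we have
\begin{align*}
 D_0(\lambda)&\doteq P_0(\lambda)\det K_s(b)\,\det[1+(m(s)-1)G_0(\lambda)]\\
 &\doteq P_3(\lambda)\det K_s(b)\,\det[M(\lambda)+m(s)-1],
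\end{align*}
and with $\lambda=z^2$ we have
\[
 \frac{D_1(\lambda)}{D_0(\lambda)}\doteq
 \frac{P_1(\lambda)}{P_0(\lambda)}\det[m(z)K_z(b)^2]\,F(z).
\]
\end{prop}
{\bf Proof.} On $X$ we have $N=G_q^{-1}+B_q$ and $A^D=A^D_\cK\oplus A^D_\cB$.
Apply (\ref{krein}) to $X$ and to $\cK$, subtract, and differentiate. With
$A'=A_\cK\oplus A^D_\cB$ we obtain
\[
 {\rm Tr}[(A_X+\lambda)^{-2}-(A'+\lambda)^{-2}]
 =-\frac{d^2}{d\lambda^2}\log\det[1+B_qG_q].
\]
For $q=0$ this is the first formula. The second follows from
$P_0\doteq P_3\det M$, which is (\ref{krein}) for $\cK^0$.

For $q=1$ both operators have infinite dimensional kernels. The contributions of
their nonzero spectra are of trace class. Hence so is the difference of the
projections onto the kernels, and it contributes a constant multiple of
$\lambda^{-2}$. The nonzero spectrum of $A$ is that of the Laplacian in degree
one with that in degree zero removed. This proves the last formula up to a real
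power of $\lambda$. But both $D_1/D_0$ and $P_1/P_0$ have order
$\dim H^1(X,\rho_\theta)$ at $\lambda=0$, and the other factors are finite and
nonzero there by {\bf Lemma \ref{F0}}. So the power is trivial.
\hfill$\Box$

\section{A proof of Theorem \ref{A}}

We may assume $\kappa>0$. Let $\theta>0$. By {\bf Fact \ref{cusp}} and
{\bf Proposition \ref{glue}} there is a real polynomial $p_\theta$ of degree at
most three such that
\begin{equation}\label{main}
 R_{\rho_\theta}(z)=e^{p_\theta(z)}\,\cP_\theta(z)\,\cE_\theta(z),
\end{equation}
where
\[
 \cP_\theta(z)=\frac{P_0(z^2+2z)\,P_3(z^2-2z)\,P_0(z^2)}{P_1(z^2)}
\]
and
\begin{align*}
 \cE_\theta(z)={}&\det\left[\frac{K_{z+1}(b)K_{z-1}(b)}{m(z)K_z(b)^2}\right]
 \det[1+(m(z+1)-1)G_0(z^2+2z)]\\
 &\times\det[M(z^2-2z)+m(z-1)-1]\;F(z)^{-1}.
\end{align*}
We evaluate (\ref{main}) at $z=0$, and then we let $\theta\to0$ for $z>2$.

By (\ref{m}) the first factor of $\cE_\theta(0)$ is $\det[mb^{-2}]$, the second
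is $\det[1+b^2m^{-1}M_0^{-1}]$, and the third is $\det[M_0+b^2m^{-1}]$. So
{\bf Lemma \ref{F0}} shows
\[
 \cE_\theta(0)=r_2/r_1 .
\]
The leading coefficient of $\cP_\theta$ at $0$ is $P^\natural(\theta)$, and
$r_0=1$. Comparing with {\bf Fact \ref{cusp}}(2) and (\ref{ratio}), we find
\begin{equation}\label{key}
 e^{p_\theta(0)}=\tau_\cK(\theta)^2/P^\natural(\theta),\qquad\theta>0.
\end{equation}

Now fix a real $z>2$ and let $\theta\to+0$. The Euler product converges to
$R_\rho(z)$, and $\cP_\theta(z)\to\cP_0(z)>0$. For $s>0$ we have
$K_s(x)\sim\frac12\Gamma(s)(2/x)^s$ as $x\to0$, and $m(s)\to s$. Therefore
$\cE_\theta(z)$ tends to the positive number
\begin{equation}\label{E0}
 \cE_0(z)=\frac{\det[1+zG_0(z^2+2z)]\;\det[M(z^2-2z)+z-2]}
 {(z-1)^\kappa\,\det[1+zG_1(z^2)]},
\end{equation}
where the matrices are now taken at $\theta=0$. It follows that $p_\theta(z)$
converges for every $z>2$. Since the degrees are bounded, $p_\theta$ converges
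to a polynomial $p_0$. Thus (\ref{main}) holds at $\theta=0$, and it continues
$R_\rho$ meromorphically. By {\bf Lemma \ref{cont}}, (\ref{key}) also holds at
$\theta=0$. Hence, as $z\to0$,
\begin{equation}\label{Pexp}
 e^{p_0(z)}\cP_0(z)\sim(2z)^{h^0}z^{2h^0-2h^1}\,\tau_\cK(0)^2 .
\end{equation}

It remains to expand (\ref{E0}). For $\theta=0$ the map $\gamma$ on closed forms
is the restriction to $H^\cdot(T,\rho)$. A closed form in $\cK$ with
$\gamma\alpha=0$ is closed on $X$. Conversely $\pi$ preserves the class of a
closed $L^2$-form on $X$ and does not increase its norm. So our two metrics agree
on $H^q_!$, and by {\bf Lemma \ref{dual}}
\[
 r_1={\det}'(\gamma_{Z^1}\gamma_{Z^1}^*),\qquad r_2={\det}'M_0 .
\]
For a parallel section $f$, since $\int_1^\infty y^{-3}dy=\frac12$, we have
\begin{equation}\label{par}
 \|\pi f\|^2+\tfrac12|\gamma f|^2=\|f\|^2=\frac{\vol(X)}{\area(T)}|\gamma f|^2 .
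\end{equation}
We treat the three determinants in turn.
\begin{enumerate}
\item By (\ref{green}) and (\ref{par}),
\[
 \det[1+zG_0(z^2+2z)]\to\det[1+\tfrac12\gamma_{Z^0}\gamma_{Z^0}^*]=r_0 .
\]
\item We have $zG_1(z^2)=z^{-1}\gamma_{Z^1}\gamma_{Z^1}^*+O(z)$, and
$\gamma_{Z^1}$ has rank $\kappa$ by {\bf Fact \ref{half}}. Hence
\[
 \det[1+zG_1(z^2)]\sim r_1z^{-\kappa}.
\]
\item For $s>1$ the projection of an Eisenstein series to $\cK$ is a minimizer
for $\lambda=s^2-1$. Comparing its value and its normal derivative at $y=1$, we
get $M(s^2-1)(1+C_\rho(s))=(1+s)+(1-s)C_\rho(s)$, that is,
\begin{equation}\label{scat}
 M(s^2-1)-s-1=-[M(s^2-1)+s-1]\,C_\rho(s).
\end{equation}
Continuing this to $s=1-z$ gives
\[
 \det[M(z^2-2z)+z-2]=(-1)^\kappa\phi_\rho(1-z)\det[M(z^2-2z)-z].
\]
The kernel of $M_0$ consists of the $\gamma f$ with $f$ parallel, and
$\langle M'(0)\gamma f,\gamma f\rangle=\|\pi f\|^2$. By (\ref{par}) the
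compression of $M(z^2-2z)-z$ to this kernel is $-2z\vol(X)/\area(T)+O(z^2)$. The
off-diagonal blocks are $O(z)$. Therefore
\begin{equation}\label{last}
 \det[M(z^2-2z)-z]\sim\left(-\frac{2z\vol(X)}{\area(T)}\right)^{h^0}r_2 .
\end{equation}
\end{enumerate}
Putting these together, we obtain
\[
 \cE_0(z)\sim\phi_\rho(1-z)\,z^\kappa
 \left(-\frac{2z\vol(X)}{\area(T)}\right)^{h^0}\frac{r_0r_2}{r_1}.
\]
With (\ref{Pexp}) and (\ref{ratio}) this proves {\bf Theorem \ref{A}}.
\hfill$\Box$

\section{Small poles and a proof of Theorem \ref{B}}

In this section $\theta>0$ and $L=\log(1/\theta)$. Recall that $\rho_\theta$ is
acyclic and cuspidal. The factors $D_0(z^2\pm2z)$ of {\bf Fact \ref{cusp}} have
no zero on the imaginary axis. So the poles of $R_{\rho_\theta}$ are exactly the
$\pm i\mu_j$, where $\mu_1^2\le\mu_2^2\le\cdots$ are the nonzero eigenvalues of
$d_\theta^*d_\theta$ on the $1$-forms of $X$. If $[\alpha]$ denotes the distance
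from $\alpha$ to the closed $L^2$-forms, the $\mu_j$ are the minimax values of
$\|d_\theta\alpha\|/[\alpha]$.

We first reduce the problem to $\cS$. By (\ref{m}) we have $m\asymp1/L$. For a
$1$-form $\sigma$ of $\cK$ put
\[
 E(\sigma)=\|d_\theta\sigma\|^2+\langle mv(\sigma),v(\sigma)\rangle,\qquad
 H(\sigma)=\|\sigma\|^2+\langle m^{-1}u(\sigma),u(\sigma)\rangle .
\]
For $\sigma\in\cS^1$ let $\bar H(\sigma)$ be the minimum of $H(\sigma+\zeta)$
over the closed $\zeta\in\cS^1$. Let $\nu_1\le\nu_2\le\cdots$ be the minimax
values of $(E/\bar H)^{1/2}$ on $\cS^1$ modulo closed forms. We set
$\nu_j=\infty$ when $j$ exceeds the dimension.

\begin{lm}\label{minimax}
There is a constant $C$ such that $\mu_j\le C\nu_j$ and
$\mu_j^{-1}\le C\nu_j^{-1}+CL$ for all $j$.
\end{lm}
{\bf Proof.} We extend a $1$-form $\sigma$ of $\cK$ to a form $\tilde\sigma$ on
$X$. To do so, add the closed form in $\cB$ of least norm with boundary value
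$u(\sigma)dx_1$, and add $K_0(by)K_0(b)^{-1}v(\sigma)dx_2$. The square norm of
the latter is $O(L)|v(\sigma)|^2$. Hence
\begin{equation}\label{ext}
 \|d_\theta\tilde\sigma\|^2=E(\sigma),\qquad
 \|\tilde\sigma\|^2\le H(\sigma)+CL^2E(\sigma).
\end{equation}

Let $\sigma\in\cS^1$ and let $\zeta$ be a closed $L^2$-form on $X$. The part of
$\tilde\sigma+\zeta$ in $\cB$ spanned by $dx_1$ and $dy$ is closed. So
$\|\tilde\sigma+\zeta\|^2\ge H(\sigma+\pi\zeta)$. Write
$\pi\zeta=\zeta'+d_\theta f$ with $\zeta'\in\cS^1$ closed and $f\perp\cS^0$. By
(\ref{gam}) and the spectral gap,
$|u(d_\theta f)|\le C\theta\|d_\theta f\|$. Since $L\theta^2\to0$, we get
$H(\sigma+\pi\zeta)\ge\frac12H(\sigma+\zeta')$. Thus
$[\tilde\sigma]^2\ge\frac12\bar H(\sigma)$, which proves the first inequality.

Conversely let $\alpha$ be in the domain of $d_\theta$ on $X$. Write
$\pi\alpha=\sigma+\zeta+\eta$, where $\sigma\in\cS^1$, the forms $\zeta$ and
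$\eta$ are orthogonal to $\cS^1$, $\zeta$ is closed and $\eta$ is coexact. By
the spectral gap
\[
 \|\eta\|+|\gamma\eta|\le C\|d_\theta\eta\|\le C\|d_\theta\alpha\| .
\]
We also have $\langle mv(\alpha),v(\alpha)\rangle\le\|d_\theta\alpha\|^2$ by
(\ref{outer}), and $v(\zeta)=0$. It follows that
\begin{equation}\label{en}
 E(\sigma)+E(\eta)\le C\|d_\theta\alpha\|^2 .
\end{equation}
The form $\tilde\zeta$ is closed, and
$\alpha'=\alpha-\tilde\sigma-\tilde\zeta-\tilde\eta$ lies in $\cB$ with
$\gamma\alpha'=0$. The nonzero eigenvalues of $A^D$ on $\cB^1$ are at least
$1/(CL^2)$, because the potential $b^2e^{2x}$ exceeds $1$ outside an interval of
length $O(L)$. Hence $[\alpha']\le CL\|d_\theta\alpha\|$. With (\ref{ext}) and
(\ref{en}) this gives
\[
 [\alpha]\le\bar H(\sigma)^{1/2}+CL\|d_\theta\alpha\| .
\]
Apply this and (\ref{en}) to the span of the first $j$ coexact eigenforms. If
$CL\mu_j\le\frac12$, the map $\alpha\mapsto\sigma$ is injective on this span
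modulo closed forms, and $\nu_j\le C'\mu_j$. Otherwise the second inequality is
trivial.
\hfill$\Box$\\

Next we compute the $\nu_j$. Using the analytic frames we regard $d_\theta$, $u$
and $v$ as matrices over the ring ${\mathcal O}=\C\{\theta\}$. Consider
\[
 J=(d_\theta,v):\cS^1\longrightarrow\cS^2\oplus W .
\]
It has the same kernel as $d_\theta$, by (\ref{gam}). Up to bounded factors, the
finite $\nu_j$ are its nonzero singular values for the square norms
\begin{equation}\label{norms}
 \|\sigma\|^2+L|u(\sigma)|^2\quad\mbox{and}\quad\|\beta\|^2+L^{-1}|w|^2 .
\end{equation}
By the Smith normal form there is an ${\mathcal O}$-basis $\{\sigma_i\}$ of
$\cS^1$ such that $J\sigma_i=\theta^{k_i}\eta_i$. Here $0\le k_i\le\infty$, we
put $\theta^\infty=0$, and the $\eta_i(0)$ with $k_i<\infty$ are linearly
independent. We number the finite $k_i$ first, in decreasing order. Put
\begin{align*}
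 V_n&={\rm span}\{\sigma_i(0)\,|\,k_i\ge n\}
 =\{\sigma(0)\,|\,J\sigma=O(\theta^n)\},\\
 I_n&={\rm span}\{\eta_i(0)\,|\,k_i\le n\}
 =\{(\theta^{-n}J\sigma)(0)\,|\,J\sigma=O(\theta^n)\},
\end{align*}
and $Y_n=I_n\cap W$. We write $V_\infty$, $I_\infty$ and $Y_\infty$ for the
stable values. By (\ref{gam}), $d_\theta\sigma=O(\theta^{n+1})$ implies
$v(\sigma)=O(\theta^n)$. Hence
\begin{equation}\label{Y}
 Y_n=\{(\theta^{-n}v(\sigma))(0)\;|\;d_\theta\sigma=O(\theta^{n+1})\}.
\end{equation}

\begin{lm}\label{lag}
For $n\ge1$, $u(V_n)$ is the orthogonal complement of $Y_{n-1}$ in $W$.
\end{lm}
{\bf Proof.} Consider the local system $\rho\otimes{\mathcal O}/\theta^n$ with
the differential $d_\theta$. Treating $\theta$ as real and taking the
coefficient of $\theta^{n-1}$ in the inner product, we get a flat nondegenerate
Hermitian form on it. Its cohomology on $X_0$ is computed by
$\cS\otimes{\mathcal O}/\theta^n$, since the restriction map is a
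quasi-isomorphism modulo $\theta$.

Its cohomology on $T$ is computed by the constant forms. By (\ref{gam}) the
first cohomology is $W\oplus W$, with the coordinates $u_0=u(0)$ and
$v_0=(\theta^{1-n}v)(0)$. The cup product is
$\langle u_0,v_0'\rangle-\langle v_0,u_0'\rangle$. The image of the cohomology
of $X_0$ projects onto $Y_{n-1}$ in the second factor, by (\ref{Y}). It meets
$W\oplus0$ in $u(V_n)$. The claim follows from {\bf Fact \ref{half}}.
\hfill$\Box$

\begin{lm}\label{sing}
For $k_j<\infty$ we have $\nu_j\asymp\theta^{k_j}L^{-e_j}$ with
$e_j\in\{0,\frac12,1\}$. For $n\ge1$,
\[
 \sum_{k_j=n}e_j=\dim Y_n-\dim Y_{n-1}.
\]
\end{lm}
{\bf Proof.} Express (\ref{norms}) in the bases $\sigma_i$ and $\eta_i$. Since
$L\theta^2\to0$, we may replace $u$, $\sigma_i$ and $\eta_i$ by their values at
$\theta=0$, at the cost of bounded factors. Then $J^{-1}$ becomes the diagonal
map $I_\infty\to V_0/V_\infty$ with entries $\theta^{-k_i}$, and the norms
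depend only on $L$.

The product $(\nu_1\cdots\nu_p)^{-1}$ is comparable to the Hilbert-Schmidt norm
of $\wedge^pJ^{-1}$. The square of this norm is a rational function of $\theta$
and $L$. So every $\nu_j$ is comparable to a power of $\theta$ times a half
integral power of $L$. Comparing (\ref{norms}) with the norms for $L=1$, we also
have $\theta^{k_j}/(CL)\le\nu_j\le C\theta^{k_j}$. This proves the first
assertion.

Let $p$ be the number of $i$ with $n\le k_i<\infty$. One diagonal entry of
$\wedge^pJ^{-1}$ is $\theta^{-(k_1+\cdots+k_p)}$, and all others are smaller by
at least a factor $\theta$. So the norm of $\wedge^pJ^{-1}$ is comparable to
this entry, multiplied by the volume of a fixed basis of $V_n/V_\infty$ and
divided by that of a fixed basis of $I_\infty/I_{n-1}$. For the norms
(\ref{norms}), a fixed basis of a subspace $V$ of the source has volume
$\asymp L^{\dim u(V)/2}$. A fixed basis of a subspace $I$ of the target has
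volume $\asymp L^{-\dim(I\cap W)/2}$. Therefore
\[
 2\sum_{n\le k_j<\infty}e_j
 =\dim u(V_n)-\dim u(V_\infty)+\dim Y_\infty-\dim Y_{n-1}.
\]
By {\bf Lemma \ref{lag}} the right side is $2(\dim Y_\infty-\dim Y_{n-1})$.
Subtracting the same identity for $n+1$ finishes the proof.
\hfill$\Box$\\

Now we prove {\bf Theorem \ref{B}}, retaining the pairs $(k_j,e_j)$ with
$1\le k_j<\infty$. By {\bf Lemma \ref{minimax}} and {\bf Lemma \ref{sing}} we
have $\mu_j\asymp\theta^{k_j}L^{-e_j}$ for these $j$, and all the other $\mu_j$
are at least $1/(CL)$. This proves (1). If $W=0$ the norms (\ref{norms}) do not
involve $L$, so the $e_j$ vanish.

Let $\Lambda=\C[t,t^{-1}]$. By the universal coefficient theorem (cf.\
\cite{Milnor}), $H^1(X_\infty,\rho)$ is isomorphic to the torsion module
$H^2(X,\rho\otimes\Lambda)$, up to the substitution $t\mapsto t^{-1}$. Put
$t=e^{i\theta}$ and extend scalars to ${\mathcal O}$. The map (\ref{int})
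becomes a quasi-isomorphism over ${\mathcal O}$, since it is one modulo
$\theta$. So the sizes of the Jordan blocks are the exponents in the Smith form
of $d_\theta:\cS^1\to\cS^2$. This map vanishes at $\theta=0$ and has a torsion
cokernel. Hence the number of blocks is $h^2$, which is $h^1-h^0$ because
$\chi(X)=0$.

Let $U_n=\{\sigma(0)\,|\,d_\theta\sigma=O(\theta^n)\}$. The number of blocks of
size greater than $n$ is $\dim U_{n+1}/V_\infty$. For $n\ge1$ we claim that
$\sigma(0)\mapsto(\theta^{-n}v(\sigma))(0)$ induces an isomorphism
\[
 U_{n+1}/V_{n+1}\simeq Y_n/Y_{n-1}.
\]
If $\sigma(0)=0$, then (\ref{Y}) applied to $\sigma/\theta$ shows that the value
is in $Y_{n-1}$. So the map is well defined, and it is surjective by (\ref{Y}).
The value is in $Y_{n-1}$ exactly when one can subtract from $\sigma$ a multiple
of $\theta$ so that $J\sigma=O(\theta^{n+1})$. This proves the claim. Since
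$\dim V_{n+1}/V_\infty$ is the number of finite $k_j>n$, statement (2) follows
from {\bf Lemma \ref{sing}}.
\hfill$\Box$\\

{\bf Proof of Corollary \ref{IMC}.} Summing {\bf Theorem \ref{B}}(2) over $n$,
we see that the total size of the Jordan blocks is
\[
 h^1-h^0+\sum_j(k_j+e_j-1).
\]
The last sum is thus the excess of the total size over the number of blocks. The
action of $g$ on $H^0(X_\infty,\rho)$ is unitary, and its fixed space has
dimension $h^0$. Moreover $X$ has the homotopy type of a two dimensional
complex, so the finite dimensional space $H^2(X_\infty,\rho)$ is zero. Hence
\[
 \ord_{t=1}A^*_\rho(t)=2h^0-h^1-\sum_j(k_j+e_j-1),
\]
and the corollary follows from {\bf Theorem \ref{A}}.
\hfill$\Box$

\section{Examples}

{\bf Proof of Corollary \ref{knot}.} Here $h^0=h^1=\kappa=1$ and $H^1_!=H^2=0$.
The integral cohomology has no torsion, so its generators give an element of
Reidemeister norm one. The generator of $H^0$ has square norm $\vol(X)$. The
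generator of $H^1$ has the periods $1$ and $0$ on the meridian and the
longitude, so its square norm on $T$ is $\ell^2/\area(T)$. Thus
\[
 \tau^2=\vol(X)\area(T)/\ell^2 .
\]
By (\ref{scat}) and (\ref{last}) we have $\phi(1-z)\sim-\area(T)/(z\vol(X))$.
Substituting into {\bf Theorem \ref{A}} gives the result.
\hfill$\Box$\\

For the figure eight knot $\ell^2/\area(T)=2\sqrt3$, and so
$R(z)\sim\frac{2}{\sqrt3}\vol(X)\,z^2$.\\

The last sum in {\bf Corollary \ref{IMC}} cannot be omitted. The hyperbolic knot
$8_{20}$ has the Alexander module $\Lambda/(t^2-t+1)^2$. Let $\rho$ send the
meridian to $e^{\pi i/3}$. It is cuspidal, and there is one Jordan block, of
size two. So $R_\rho$ has order $-2$, while $2\ord_{t=1}A^*_\rho=-4$. The
difference is detected by one pair of poles $\pm i\mu(\theta)$ with
$\mu(\theta)\asymp\theta^2$.\\

Finally we show that the scattering factor cannot be replaced by a correction of
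order $O(\kappa)$. Let ${\mathfrak n}$ be a product of $r$ distinct primes of
$\Z[\sqrt{-2}]$, one of which is $(3+\sqrt{-2})$. Since $-1$ and $-3$ are not
squares modulo $11$, the subgroup $\Gamma_0({\mathfrak n})$ of
$PSL_2(\Z[\sqrt{-2}])$ is torsion free. It has $2^r$ cusps, which are permuted
simply transitively by the Atkin-Lehner involutions. We take $\rho$ trivial.

The Eisenstein series of $PSL_2(\Z[\sqrt{-2}])$ has the constant term
$y^{1+s}+\phi_0(s)y^{1-s}$, where $\phi_0$ has a simple pole at $s=1$
(\cite{EGM}). The constant terms of its $2^r$ Atkin-Lehner translates at the
$2^r$ cusps form the matrix
\[
 U(1+s)y^{1+s}+\phi_0(s)U(1-s)y^{1-s},\qquad
 U(x)=\bigotimes_{{\mathfrak p}|{\mathfrak n}}
 \begin{pmatrix}1&N{\mathfrak p}^{x/2}\\N{\mathfrak p}^{x/2}&1\end{pmatrix}.
\]
So up to an exponential factor
$\phi(s)=\phi_0(s)^{2^r}\det U(1-s)/\det U(1+s)$, which has order
$(r-2)2^{r-1}$ at $s=1$. By {\bf Theorem \ref{A}},
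\[
 \ord_{z=0}R(z)=4-2h^1+\tfrac{r}{2}\,\kappa ,\qquad\kappa=2^r .
\]

\begin{thebibliography}{99}
\bibitem{ARS1} P. Albin, F. Rochon and D. Sher, {\it Resolvent, heat kernel and
torsion under degeneration to fibered cusps}, Mem. Amer. Math. Soc. 269 (2021);
arXiv:1410.8406.
\bibitem{ARS2} P. Albin, F. Rochon and D. Sher, {\it Analytic torsion and
R-torsion of Witt representations on manifolds with cusps}, Duke Math. J. 167
(2018); arXiv:1411.1105.
\bibitem{BFM} R. Bruggeman, M. Fraczek and D. Mayer, {\it Perturbation of zeros
of the Selberg zeta-function for $\Gamma_0(4)$}, arXiv:1201.2324.
\bibitem{BFK} D. Burghelea, L. Friedlander and T. Kappeler, {\it Meyer-Vietoris
type formula for determinants of elliptic differential operators}, J. Funct.
Anal. 107 (1992).
\bibitem{CV} F. Calegari and A. Venkatesh, {\it A torsion Jacquet-Langlands
correspondence}, Ast\'erisque 409 (2019); arXiv:1212.3847.
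\bibitem{CdV} Y. Colin de Verdi\`ere, {\it Pseudo-laplaciens II}, Ann. Inst.
Fourier 33 (1983).
\bibitem{EGM} J. Elstrodt, F. Grunewald and J. Mennicke, {\it Groups acting on
hyperbolic space}, Springer, 1998.
\bibitem{Farber} M. Farber, {\it Singularities of the analytic torsion}, J.
Differential Geom. 41 (1995).
\bibitem{Fried} D. Fried, {\it Analytic torsion and closed geodesics on
hyperbolic manifolds}, Invent. Math. 84 (1986).
\bibitem{GP} Y. Gon and J. Park, {\it The zeta functions of Ruelle and Selberg
for hyperbolic manifolds with cusps}, Math. Ann. 346 (2010).
\bibitem{MW} B. Mazur and A. Wiles, {\it Class fields of abelian extensions of
${\mathbb Q}$}, Invent. Math. 76 (1984).
\bibitem{Milnor} J. Milnor, {\it Infinite cyclic coverings}, Conference on the
Topology of Manifolds, Prindle, Weber and Schmidt, 1968.
\bibitem{MR} W. M\"uller and F. Rochon, {\it Analytic torsion and Reidemeister
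torsion of hyperbolic manifolds with cusps}, arXiv:1903.06199.
\bibitem{Park} J. Park, {\it Analytic torsion and Ruelle zeta functions for
hyperbolic manifolds with cusps}, J. Funct. Anal. 257 (2009).
\bibitem{Pfaff} J. Pfaff, {\it A gluing formula for the analytic torsion on
hyperbolic manifolds with cusps}, arXiv:1312.6384.
\bibitem{S1} K. Sugiyama, {\it An analog of the Iwasawa conjecture for a
complete hyperbolic threefold of finite volume}, arXiv:0708.3122.
\bibitem{S2} K. Sugiyama, {\it The Taylor expansion of Ruelle L-function at the
origin and the Borel regulator}, arXiv:0804.2715.
\bibitem{S3} K. Sugiyama, {\it A special value of Ruelle L-function and the
theorem of Cheeger and M\"uller}, arXiv:0803.2079.
\end{thebibliography}

\end{document}
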